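\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newenvironment{pf}[1]
{\par\medskip\noindent\hspace{2em}{\it #1: }}
{\hspace*{\fill}~\QED\par\medskip}
\def\real{\mathbb{R}}

\begin{document}
\begin{center}
\bf\Large A short proof of two non-regular large deviation bounds
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hayashi extended Bahadur's large deviation bound to non-regular families in two
ways, one for interval estimation and one for point estimation, and determined
when the two upper bounds agree. We give a short, self-contained proof of these
results. The H\"older inequality takes the place of Chernoff's and Hoeffding's
formulas, and no limit theorem of probability is used. Both bounds are then
obtained by drawing a straight line above the limit of the relative R\'enyi
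entropies.
\end{abstract}

\section{Introduction}\label{s1}
In a regular family, Fisher information limits how fast the tail probability of a
consistent estimator can decrease (Bahadur \cite{Ba60,Ba71}). When the support
moves with the parameter, this theory gives no bound. Hayashi \cite{H02} treated
such families by means of the relative R\'enyi entropies
\begin{align*}
I^s(p\|q):=-\log\int p^s(\omega)q^{1-s}(\omega)\,d\omega\qquad(0<s<1).
\end{align*}
He introduced two optimal rates $\alpha_1(\theta)$ and $\alpha_2(\theta)$, bounded
them by explicit quantities $\overline{\alpha}_1(\theta)$ and
$\overline{\alpha}_2(\theta)$, and characterized the equality of the latter two.

The only proof known to us is that of \cite{H02}, which is repeated in \cite{H06}.
It quotes Chernoff's formula \cite{Cher} for the first bound and Hoeffding's
formula \cite{Hoef} for the second. For the second bound, it further constructs
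two regions in the plane of error exponents, enlarges one until it meets the
other, and inverts Hoeffding's formula by a minimax lemma.

The purpose of this paper is to remove these steps. We prove one inequality for
tests, from two applications of the H\"older inequality and the vanishing of a
derivative at a minimum. It shows that every line $s\mapsto sa^\kappa+(1-s)b^\kappa$
lying above the limit of the relative R\'enyi entropies yields the bound
$(a+b)^\kappa$, where $\kappa$ is the order of these entropies. It only remains to
choose the line.

In Section \ref{s2}, we recall the two rates. The three main theorems of
\cite{H02} are stated in Section \ref{s3} and proven in Section \ref{s4}.
Appendix \ref{A} verifies a continuity property, which is trivial for location
shift families and concerns a step passed over in \cite{H02}.

\section{Bahadur theory and its two extensions}\label{s2}
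Let $\{p_\theta|\theta\in\real\}$ be a family of probability densities with
respect to a $\sigma$-finite measure on $\Omega$. For an estimator
$\vec{T}=\{T_n\}$, where $T_n$ is a function of $n$ i.i.d.\ data, put
\begin{align}
\beta(\vec{T},\theta,\epsilon):=\liminf_{n\to\infty}\frac{-1}{n}
\log p_\theta^n\{|T_n-\theta|\ge\epsilon\}. \label{beta}
\end{align}
Bahadur's bound says that, for a consistent estimator in a regular family, this
rate is at most $\frac12J_\theta\epsilon^2+o(\epsilon^2)$, where $J_\theta$ is the
Fisher information.

In the setting of \cite{H02}, $\epsilon^2$ is replaced by a positive monotone
function $g(\epsilon)$ which tends to $0$ with $\epsilon$. The number $\kappa>0$
and the finite quantities $I^s_{g,\theta}$ are given by
\begin{align}
x^\kappa&=\lim_{\epsilon\to+0}\frac{g(x\epsilon)}{g(\epsilon)}
&&(x>0), \label{kappa}\\
I^s_{g,\theta}&:=\lim_{\epsilon\to+0}
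\frac{I^s(p_{\theta-\epsilon/2}\|p_{\theta+\epsilon/2})}{g(\epsilon)}
&&(0<s<1). \label{lim}
\end{align}
Since the bounds are written in terms of these limits, their existence is assumed
throughout. By the H\"older inequality, $I^s(p\|q)$ is non-negative and concave in
$s$. Hence so is $I^s_{g,\theta}$, which is therefore continuous and bounded on
$(0,1)$.

We fix $\theta$ and write
$B(\vec{T},\epsilon):=\inf_{|\theta'-\theta|\le\epsilon}\beta(\vec{T},\theta',\epsilon)$.
The two rates are
\begin{align*}
\alpha_1(\theta):=\limsup_{\epsilon\to+0}\,\sup_{\vec{T}}
\frac{B(\vec{T},\epsilon)}{g(\epsilon)},\qquad
\alpha_2(\theta):=\sup_{\vec{T}}\,\liminf_{\epsilon\to+0}
\frac{B(\vec{T},\epsilon)}{g(\epsilon)},
\end{align*}
where $\vec{T}$ runs over all estimators, consistent or not. In the first the
estimator may depend on $\epsilon$ (interval estimation), and in the second it may
not (point estimation).

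Note that (\ref{beta}) is printed in \cite{H02} with $>\epsilon$. It has to be read
as above, since otherwise the constant estimator $T_n\equiv\theta$ would make both
rates infinite in every family. Alternatively, one may keep $>\epsilon$ and take
the infimum over $|\theta'-\theta|\le\lambda_0\epsilon$ for some $\lambda_0>1$. The
bounds below cover this reading too, because that infimum is at most
$B(\vec{T},\lambda\epsilon)$ for $1<\lambda\le\lambda_0$, and we can let
$\lambda\to1$ at the end.

\section{Main results}\label{s3}
The following are Theorems 1, 2, and 3 of Hayashi \cite{H02}.

\begin{thm}\label{thm1}
Assume that the limit (\ref{lim}) is uniform in $s\in(0,1)$. Then
\begin{align*}
\alpha_1(\theta)\le\overline{\alpha}_1(\theta):=2^\kappa\sup_{0<s<1}I^s_{g,\theta}.
\end{align*}
\end{thm}

For $\kappa\ne1$, we abbreviate the weight appearing in \cite{H02} as $1/N(s)$,
where
\begin{align*}
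N(s):=s(1-s)\left(s^{\frac1{\kappa-1}}+(1-s)^{\frac1{\kappa-1}}\right)^{1-\kappa}
=\left(s^{\frac1{1-\kappa}}+(1-s)^{\frac1{1-\kappa}}\right)^{1-\kappa}.
\end{align*}

\begin{thm}\label{thm2}
Assume that the limit (\ref{lim}) is uniform in $(s,\theta)\in(0,1)\times K$ for
every compact $K\subset\real$. Then
\begin{align*}
\alpha_2(\theta)\le\overline{\alpha}_2(\theta):=
\begin{cases}
\sup_{0<s<1}I^s_{g,\theta}/N(s)&\text{if }\kappa<1,\\[2pt]
2I^{1/2}_{g,\theta}&\text{if }\kappa=1,\\[2pt]
\inf_{0<s<1}I^s_{g,\theta}/N(s)&\text{if }\kappa>1.
\end{cases}
\end{align*}
\end{thm}

In the regular case, $g(\epsilon)=\epsilon^2$, $N(s)=s(1-s)$, and
$I^s_{g,\theta}=\frac12J_\theta s(1-s)$, so that both theorems give Bahadur's value
$\frac12J_\theta$. In general, the two bounds are related as follows.

\begin{thm}\label{thm3}
We always have $\overline{\alpha}_2(\theta)\le\overline{\alpha}_1(\theta)$. The two
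bounds agree if and only if both equal $2^\kappa I^{1/2}_{g,\theta}$. For
$\kappa\le1$, they agree if and only if
$\overline{\alpha}_1(\theta)=2^\kappa I^{1/2}_{g,\theta}$.
\end{thm}

\section{Proofs of main results}\label{s4}
For two densities $p,q$ and measurable sets $A_n\subset\Omega^n$, we denote the two
error exponents by
\begin{align*}
e_1^*:=\liminf_{n\to\infty}\frac{-1}{n}\log p^n(A_n^c),\qquad
e_2^*:=\liminf_{n\to\infty}\frac{-1}{n}\log q^n(A_n).
\end{align*}
No relation between the supports of $p$ and $q$ is assumed.

\begin{lem}\label{test}
For any $x,y>0$,
\begin{align*}
\min\left\{\frac{e_1^*}{x},\frac{e_2^*}{y}\right\}
\le\sup_{0<s<1}\frac{I^s(p\|q)}{sx+(1-s)y}.
\end{align*}
\end{lem}

\begin{pf}{Proof}
Suppose the contrary. After multiplying $x$ and $y$ by a common factor, the left
side is greater than $1$ and the right side is less than $1$. Then the numerator of
\begin{align*}
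h(s):=\frac{sx+(1-s)y-I^s(p\|q)}{s(1-s)}
\end{align*}
is bounded below by a positive constant, so $h\to\infty$ at both ends of $(0,1)$.
Also, $h$ is differentiable, because
$e^{-I^s(p\|q)}=\int_{pq>0}e^{s\log(p/q)}q\,d\omega$ is a Laplace transform, finite
and positive on $(0,1)$. Hence $h$ has a minimum point $s$, at which
$h'(s)=0<h(s)$. Taking $r<s<t$ close to $s$, we get
\begin{align}
rh(r)<sh(s),\qquad(1-t)h(t)<(1-s)h(s). \label{near}
\end{align}

Put $P:=e^{nx}p^n$ and $Q:=e^{ny}q^n$. Then $\int P^uQ^{1-u}=e^{nu(1-u)h(u)}$ for
$0<u<1$, while $\int_{A_n^c}P\le1$ and $\int_{A_n}Q\le1$ for large $n$. The H\"older
inequality, applied on $A_n^c$ and on $A_n$, gives
\begin{align*}
\int P^sQ^{1-s}\le
\Bigl(\int_{A_n^c}P\Bigr)^{\frac{s-r}{1-r}}
\Bigl(\int P^rQ^{1-r}\Bigr)^{\frac{1-s}{1-r}}
+\Bigl(\int_{A_n}Q\Bigr)^{\frac{t-s}{t}}
\Bigl(\int P^tQ^{1-t}\Bigr)^{\frac{s}{t}}.
\end{align*}
Thus, for all large $n$,
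\begin{align*}
e^{ns(1-s)h(s)}\le e^{nr(1-s)h(r)}+e^{ns(1-t)h(t)}.
\end{align*}
This is impossible, since by (\ref{near}) both terms on the right have a smaller
exponential rate than the left side.
\end{pf}

The statement of Lemma \ref{test} is a form of the classical converse of Chernoff
\cite{Cher} and Hoeffding \cite{Hoef}. It is usually derived from a large deviation
lower bound, which is proven by a change of measure \cite{DZ} or by subadditivity
and convex duality \cite{CP}. Splitting the integral along a test is standard
(see, e.g., the Hellinger converse in \cite{BVE}), but the usual estimate
corresponds to $r=0$, $t=1$ and loses a factor of $2$ in the regular case. The
comparison of $s$ with nearby orders is adapted from the tail estimate in the proof
of the G\"artner--Ellis theorem \cite[Section 2.3]{DZ}.

Next, following Sievers \cite{Sie} and Hayashi \cite{H02}, we regard an estimator
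as a test. For $a,b>0$, take $p=p_{\theta-a\epsilon}$, $q=p_{\theta+b\epsilon}$, and
$A_n=\{T_n\le\theta\}$. On $A_n^c$ the estimator misses $\theta-a\epsilon$ by at
least $a\epsilon$, and on $A_n$ it misses $\theta+b\epsilon$ by at least
$b\epsilon$. Hence $e_1^*\ge B(\vec{T},a\epsilon)$ and
$e_2^*\ge B(\vec{T},b\epsilon)$, and Lemma \ref{test} yields
\begin{align}
\min\left\{\frac{B(\vec{T},a\epsilon)}{a^\kappa},
\frac{B(\vec{T},b\epsilon)}{b^\kappa}\right\}
\le\sup_{0<s<1}
\frac{I^s(p_{\theta-a\epsilon}\|p_{\theta+b\epsilon})}{sa^\kappa+(1-s)b^\kappa}.
\label{two}
\end{align}

\begin{pf}{Proof of Theorem \ref{thm1}}
With $a=b=1$, inequality (\ref{two}) gives
\begin{align*}
\sup_{\vec{T}}\frac{B(\vec{T},\epsilon)}{g(\epsilon)}
\le\frac{g(2\epsilon)}{g(\epsilon)}\sup_{0<s<1}
\frac{I^s(p_{\theta-\epsilon}\|p_{\theta+\epsilon})}{g(2\epsilon)},
\end{align*}
and the right side tends to $\overline{\alpha}_1(\theta)$.
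\end{pf}

\begin{pf}{Proof of Theorem \ref{thm2}}
The two parameters in (\ref{two}) are at distance $(a+b)\epsilon$, and their
midpoint tends to $\theta$. By (\ref{kappa}), the assumed uniformity, and the
continuity of $I^s_{g,\theta}$ in $\theta$ (Appendix \ref{A}), the ratio
$I^s(p_{\theta-a\epsilon}\|p_{\theta+b\epsilon})/g(\epsilon)$ tends to
$(a+b)^\kappa I^s_{g,\theta}$ uniformly in $s$. Dividing (\ref{two}) by
$g(\epsilon)$ and taking the lower limit, we find that
\begin{align}
I^s_{g,\theta}\le sa^\kappa+(1-s)b^\kappa\ \text{ for all }s\in(0,1)
\quad\Longrightarrow\quad\alpha_2(\theta)\le(a+b)^\kappa. \label{line}
\end{align}
This extends to $a,b\ge0$, as we see by using $a+\delta,b+\delta$ and letting
$\delta\to+0$. Since $I^s_{g,\theta}\ge0$, every line above it has the form
$sa^\kappa+(1-s)b^\kappa$ with $a,b\ge0$.

When $\kappa\ge1$, we fix $s\in(0,1)$ and choose a supporting line at $s$, so that
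$sa^\kappa+(1-s)b^\kappa=I^s_{g,\theta}$. For $\kappa=1$, the choice $s=\frac12$
gives $a+b=2I^{1/2}_{g,\theta}$. For $\kappa>1$, the H\"older inequality gives
\begin{align*}
(a+b)^\kappa\le\bigl(sa^\kappa+(1-s)b^\kappa\bigr)
\left(s^{\frac1{1-\kappa}}+(1-s)^{\frac1{1-\kappa}}\right)^{\kappa-1}
=\frac{I^s_{g,\theta}}{N(s)},
\end{align*}
and $s$ is arbitrary.

When $\kappa<1$, $N(s)$ is the $\ell^{1/(1-\kappa)}$ norm of $(s,1-s)$, so it is
positive, continuous, and convex on $[0,1]$. The concave function $I^s_{g,\theta}$
lies below the convex function $\overline{\alpha}_2(\theta)N(s)$, and we choose a
line separating them:
\begin{align*}
I^s_{g,\theta}\le sa^\kappa+(1-s)b^\kappa\le\overline{\alpha}_2(\theta)N(s).
\end{align*}
We may assume $a+b>0$. The second inequality extends to $[0,1]$, and at
$s=a^{1-\kappa}/(a^{1-\kappa}+b^{1-\kappa})$ it reads
$a+b\le\overline{\alpha}_2(\theta)(a+b)^{1-\kappa}$, that is,
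$(a+b)^\kappa\le\overline{\alpha}_2(\theta)$.
In every case, (\ref{line}) completes the proof.
\end{pf}

The use of two unequal error widths is due to Hayashi, and the separating line for
$\kappa<1$ is a counterpart of his separation of two regions. The last proof is
essentially his comparison of the two bounds.

\begin{pf}{Proof of Theorem \ref{thm3}}
Put $m:=2^\kappa I^{1/2}_{g,\theta}$, and note that $N(\frac12)=2^{-\kappa}$. For
$\kappa\ge1$, we have
$\overline{\alpha}_2(\theta)\le m\le\overline{\alpha}_1(\theta)$, where the first
relation is an equality if $\kappa=1$. This gives all assertions.

For $\kappa<1$, the only minimum point of $N$ on $[0,1]$ is $\frac12$, whence
$m\le\overline{\alpha}_2(\theta)\le\overline{\alpha}_1(\theta)$. It remains to show
that $\overline{\alpha}_2(\theta)=\overline{\alpha}_1(\theta)>0$ implies
$\overline{\alpha}_1(\theta)=m$. Take $s_k$ with
$I^{s_k}_{g,\theta}/N(s_k)\to\overline{\alpha}_1(\theta)$. The numerators are at
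most $2^{-\kappa}\overline{\alpha}_1(\theta)$, so $N(s_k)\to2^{-\kappa}$ and
$s_k\to\frac12$. By continuity, the limit of the ratios is $m$.
\end{pf}

\section{Conclusion}
We have derived both of Hayashi's upper bounds from the single inequality
(\ref{two}), using only the H\"older inequality and elementary facts on functions
of one variable. The proof also shows why the bounds can differ. An interval
estimator is judged at one width, which forces $a=b$, so only horizontal lines are
available. A point estimator is judged at all widths at once, and every line in
(\ref{line}) can be used.

\appendix
\section{Continuity of the limit in the parameter}\label{A}
In \cite{H02}, the hypotheses $\theta\pm\epsilon/2$ are combined with the error
widths $\eta\epsilon$ and $(1-\eta)\epsilon$. Unless $\eta=\frac12$, one of them
falls outside the range of the infimum defining $B$, so the midpoint has to be
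moved in that argument as well. For a location shift family, $I^s_{g,\theta}$ does
not depend on $\theta$, and this is harmless. The following lemma shows that no
additional assumption is needed for a general family.

\begin{lem}\label{cont}
Under the assumption of Theorem \ref{thm2},
$\sup_{0<s<1}|I^s_{g,\theta+d}-I^s_{g,\theta}|\to0$ as $d\to0$.
\end{lem}

\begin{pf}{Proof}
Given $\delta>0$, choose $c>0$ such that the monotone function $g$ is continuous
at $2c$ and
\begin{align}
\left|\frac{I^s(p_u\|p_v)}{g(v-u)}-I^s_{g,(u+v)/2}\right|\le\delta
\qquad(0<s<1,\ \ \theta-2c\le u<v\le\theta+2c). \label{unif}
\end{align}
For $|d|<c$, put $u:=\theta-c+d$, $v:=\theta+c+d$, and $w:=\theta+c-d$, and let
$d\to0$. Since $v$ and $w$ have the fixed midpoint $\theta+c$, we have
$I^{1/2}(p_v\|p_w)\to0$. The Schwarz inequality then gives
$\|p_v-p_w\|_1^2\le4(1-e^{-2I^{1/2}(p_v\|p_w)})\to0$. Therefore,
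\begin{align*}
\left|e^{-I^s(p_u\|p_v)}-e^{-I^s(p_u\|p_w)}\right|
\le\int p_u^s|p_v-p_w|^{1-s}\,d\omega\le\|p_v-p_w\|_1^{1-s}\to0
\end{align*}
uniformly for $s\le\frac12$. The pair $(u,w)$ has midpoint $\theta$, so by
(\ref{unif}), $I^s(p_u\|p_w)$ is bounded in $s$ and $d$. Hence
\begin{align*}
\frac{I^s(p_u\|p_v)}{g(2c)}-\frac{I^s(p_u\|p_w)}{g(2c-2d)}\to0
\end{align*}
uniformly for $s\le\frac12$. By (\ref{unif}), these two ratios are within $\delta$
of $I^s_{g,\theta+d}$ and $I^s_{g,\theta}$, respectively. As $\delta$ is arbitrary,
this settles the range $s\le\frac12$. Since $I^s(p\|q)=I^{1-s}(q\|p)$, the same
argument for the reflected family $\{p_{-\theta}\}$ settles the range
$s\ge\frac12$.
\end{pf}

\end{document}
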